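\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\epsilon}
\newcommand{\pa}{\partial}
\newcommand{\La}{\Lambda}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[Resonant multi-bubble solutions]{Blow-up rates and Morse indices of multi-bubble solutions without a hypothesis on the concentration rate}
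\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study arbitrary blow-up sequences of positive solutions to the nearly critical Lane--Emden problem in a smooth bounded domain of dimension $n\ge3$. The known expansions of the first $(n+2)m$ eigenvalues at an $m$-bubble solution require the least eigenvalue $\rho$ of the Green--Robin matrix to be positive. We treat the remaining case $\rho=0$. There $\ep\|u\|_\infty^{2n/(n-2)}$ converges to an explicit multiple of a renormalized volume $V\le0$, one dilation eigenvalue joins the translation eigenvalues, and the Morse index is governed by $V$ and the Hessian of $\rho$. In every dimension we construct domains where such blow-up occurs with $V<0$, and domains where it occurs with $V=0$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge3$, be a smooth bounded domain, and put $p=\frac{n+2}{n-2}$, $a=\frac{n-2}2$, $N=n(n-2)$. For small $\ep\ge0$ and $q=p-\ep$ we consider
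\begin{equation}\label{main}
-\Delta u=Nu^{q},\quad u>0\quad\text{in }\Omega,\qquad u=0\quad\text{on }\pa\Omega,
\end{equation}
together with the eigenvalue problem
\begin{equation}\label{lin}
-\Delta v=\mu Nq\,u^{q-1}v\quad\text{in }\Omega,\qquad v=0\quad\text{on }\pa\Omega.
\end{equation}
The factor $N$ can be scaled out without changing the eigenvalues $\mu_1<\mu_2\le\cdots$. The Morse index $\ind(u)$ counts the eigenvalues below $1$, and $\ind_0(u)$ counts those not exceeding $1$.

A \emph{blow-up sequence} is a sequence of solutions with $0\le\ep\to0$ and $\|u\|_\infty\to\infty$. We suppress its index. Along a subsequence, $u$ is close to a sum of $m$ bubbles
\[
U_i=U_{\lambda_i,\xi_i},\qquad U_{\lambda,\xi}(x)=\Big(\frac{\lambda}{\lambda^2+|x-\xi|^2}\Big)^a,
\]
with comparable scales and with centers converging to distinct points $\xi_i^0\in\Omega$ (Proposition \ref{apriori}). Choose $\delta\to0$ so that $(\lambda_i/\delta)^a\to\La_i^0\in(0,\infty)$, for instance $\delta=\|u\|_\infty^{-1/a}$. We call $z^0=(\La^0,\xi^0)$ the \emph{limit configuration}.

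Write the Dirichlet Green function as $G(x,y)=|x-y|^{2-n}-H(x,y)$. For distinct points $\xi=(\xi_1,\dots,\xi_m)$, let $M(\xi)$ be the matrix with diagonal entries $H(\xi_i,\xi_i)$ and off-diagonal entries $-G(\xi_i,\xi_j)$, and let $\rho(\xi)$ be its least eigenvalue.

For one bubble, the blow-up rate was found by Brezis and Peletier \cite{BP}, Han \cite{H} and Rey \cite{R1}, and the spectrum of \eqref{lin} was analyzed by Grossi and Pacella \cite{GP}. For several bubbles, Bahri, Li and Rey \cite{BLR} and Rey \cite{R3} showed that $\rho(\xi^0)\ge0$, and obtained the rate when $\rho(\xi^0)>0$. Solutions with that rate were also constructed by Musso and Pistoia \cite{MP}. Choi, Kim and Lee \cite{CKL} then expanded the first $(n+2)m$ eigenvalues of \eqref{lin} in all dimensions. They assume that $\lambda_i\ep^{-1/(n-2)}$ has a positive finite limit, and the same kind of hypothesis is made in the recent extension to the Heisenberg group \cite{LLT}.

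This hypothesis is equivalent to $\rho(\xi^0)>0$. K\"onig and Laurain \cite[Remarks 2.2(d)]{KL1} point out that no formula for the blow-up rate is known when $\rho(\xi^0)=0$; see also \cite{KL2}. Our aim is to remove the hypothesis, and to show that the case it excludes does occur.

For a configuration $z=(\La,\xi)$ with $\La\in(0,\infty)^m$, set
\[
\phi=\phi_z=\sum_{j}\La_jG(\cdot,\xi_j),\qquad \Gamma_i=\La_i|\cdot-\xi_i|^{2-n},\qquad h_i=\Gamma_i-\phi .
\]
The function $h_i$ is harmonic near $\xi_i$. We call $z$ \emph{resonant} if $h_i(\xi_i)=0$ and $\nabla h_i(\xi_i)=0$ for all $i$. Equivalently, $\rho(\xi)=0$, $\nabla\rho(\xi)=0$ and $M(\xi)\La=0$. In that case we extend $\phi$ by zero and define the \emph{renormalized volume}
\begin{equation}\label{V}
V(z)=\lim_{r\to0}\int_{\R^n\setminus\bigcup_iB(\xi_i,r)}\Big(\phi^{p+1}-\sum_i\Gamma_i^{p+1}\Big).
\end{equation}
Finally, put $U=U_{1,0}$ and
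\[
\omega=(n-2)|S^{n-1}|,\qquad \Sigma=\int_{\R^n}|\nabla U|^2,\qquad \theta=\frac{\Sigma}{(p+1)\omega}\,\frac{\ep}{\delta^{n-2}} .
\]

\begin{thm}\label{T1}
Every blow-up sequence has a subsequence for which one of the following holds.
\begin{itemize}
\item[(I)] $\rho(\xi^0)>0$, $\theta\to\theta_0\in(0,\infty)$, and $z^0$ is a critical point of $\frac12\La^TM(\xi)\La-\theta_0\sum_i\log\La_i$.
\item[(II)] $z^0$ is resonant, $V(z^0)\le0$, and
\begin{equation}\label{rate}
\lim\frac{\ep}{\delta^n}=-\frac{2n^2}{m\Sigma}\,V(z^0).
\end{equation}
\end{itemize}
\end{thm}

The alternative itself and case (I) go back to \cite{BLR,R3}. What is new is \eqref{rate} and the sign of $V$. No nondegeneracy is assumed.

Next we turn to the eigenvalues. Put $\theta_0=0$ in case (II). With $\La=\La^0$, $\mathbf\La=\operatorname{diag}(\La_i)$ and $M=M(\xi^0)$, let
\[
\cA_1=\mathbf\La M\mathbf\La-\theta_0I,\qquad \cA_3=\mathbf\La M\mathbf\La+\theta_0I .
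\]
For $\beta\in(\R^n)^m$, let $M'_\beta$ and $M''_\beta$ be the first and second derivatives of $M$ at $\xi^0$ in the direction $(\La_i^{1/a}\beta_i/a)_i$. Define $\mathcal P\beta=\mathbf\La M'_\beta\La$ and a symmetric matrix $\cA_2$ by
\[
\beta^T\cA_2\beta=\tfrac12\La^TM''_\beta\La-(\mathcal P\beta)^T\cA_3^{+}\mathcal P\beta,
\]
where $\cA_3^+$ is the Moore--Penrose inverse. In case (II), the second order perturbation formula for a simple eigenvalue gives $\beta^T\cA_2\beta=\frac12|\La|^2\rho''_\beta$, so $\cA_2$ is congruent to $D^2\rho(\xi^0)$. Set
\[
\cB=\cA_2\ \text{ in case (I)},\qquad \cB=\cA_2\oplus\Big(-\frac{2n^2}{m\omega}V(z^0)\Big)\ \text{ in case (II)}.
\]
Thus $\cB$ has size $d=mn$ or $d=mn+1$. We write $\sigma_j$ for the $j$-th smallest eigenvalue of a matrix, and $Z_{i0}=a^{-1}\lambda_i\pa_{\lambda_i}U_i$, $Z_{ik}=a^{-1}\lambda_i\pa_{\xi_{ik}}U_i$ for $1\le k\le n$.

\begin{thm}\label{T2}
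Let $c_0=(n+1)\omega/(p\Sigma)$. In both cases of Theorem \ref{T1},
\begin{align}
q\mu_j&=1+\tfrac{\omega}{\Sigma}\,\sigma_j(\cA_1)\,\delta^{n-2}+o(\delta^{n-2}),&&1\le j\le m,\label{e1}\\
\mu_{m+j}&=1+c_0\,\sigma_j(\cB)\,\delta^{n}+o(\delta^{n}),&&1\le j\le d,\label{e2}\\
\mu_{(n+1)m+j}&=1+c_0\,\sigma_j(\cA_3)\,\delta^{n-2}+o(\delta^{n-2}),&&1\le j\le m,\label{e3}
\end{align}
and $\liminf\mu_{(n+2)m+1}>1$. The matrix $\cA_3$ is positive definite in case (I). In case (II) it is nonnegative, with kernel spanned by $\mathbf 1=(1,\dots,1)$.

Along a subsequence, and up to $o(1)$ in $D^{1,2}(\R^n)$, an $H^1_0$-normalized eigenfunction has the following form.
\begin{itemize}
\item In \eqref{e1} it is $\sum c_iU_i$, where $c$ is a corresponding eigenvector of $\cA_1$.
\item In \eqref{e2} it is $\sum\beta_{ik}Z_{ik}+\alpha_0m^{-1/2}\sum Z_{i0}$, where $(\beta,\alpha_0)$ is a corresponding eigenvector of $\cB$. The term with $\alpha_0$ is absent in case (I).
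\item In \eqref{e3} with $\sigma_j(\cA_3)>0$ it is $\sum\alpha_iZ_{i0}$, where $\alpha$ is a corresponding eigenvector of $\cA_3$.
\end{itemize}
\end{thm}

In case (I) these expansions are those of \cite{CKL}, in another normalization and with the opposite sign for $\cA_2$. In case (II), the eigenvalue associated with the simultaneous dilation of all bubbles drops to the order of the translation eigenvalues. By \eqref{rate} it equals $1+\frac{n+1}p\ep+o(\delta^n)$. The next statement is immediate from the two theorems.

\begin{cor}\label{C}
For the terms of a subsequence as above, eventually
\[
m+\ind(\cB)\le\ind(u)\le\ind_0(u)\le m+\ind_0(\cB),
\]
where $\ind$ and $\ind_0$ of a matrix count its negative and its nonpositive eigenvalues. In case (II) with $V(z^0)\ne0$, one may replace $\cB$ by $D^2\rho(\xi^0)$.

Moreover, if $\Omega$ has no resonant configuration with $V=0$, then the solutions of \eqref{main} with $\ep=0$ are uniformly bounded.
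\end{cor}

The necessary conditions in case (II) are close to being sufficient.

\begin{thm}\label{T3}
Let $z^0$ be resonant, with $V(z^0)<0$ and $D^2\rho(\xi^0)$ invertible. Then for all small $\ep>0$ there is a nondegenerate solution $u_\ep$ of Morse index $m+\ind D^2\rho(\xi^0)$, and this family has limit configuration $z^0$. Every blow-up sequence whose blow-up points are $\xi_1^0,\dots,\xi_m^0$ eventually belongs to the family.
\end{thm}

One might hope that resonance never occurs, or at least that $\ep\sim\delta^{n-2}$ and $\ep\sim\delta^n$ are the only possible rates. Both statements are false.

\begin{thm}\label{T4}
For every $n\ge3$ there are three smooth bounded domains, each with a resonant configuration $z^0$ of two points at which $D^2\rho$ is invertible and has index $n$, with the following respective properties.
\begin{itemize}
\item[(a)] $V(z^0)<0$. For all small $\ep>0$ there is a nondegenerate solution of Morse index $n+2$, and $\ep\|u_\ep\|_\infty^{2n/(n-2)}$ has a positive finite limit.
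\item[(b)] $V(z^0)>0$. No blow-up sequence has limit configuration $z^0$.
\item[(c)] $V(z^0)=0$. There is a blow-up sequence with $\ep>0$, limit configuration $z^0$, and $\ep\|u\|_\infty^{2n/(n-2)}\to0$.
\end{itemize}
\end{thm}

\begin{rem}
The solutions in (a) and (c) are bounded in $H^1_0(\Omega)$. Hence the assertion in \cite[Remark 1.7]{CKL}, that the results of that paper apply to a subsequence of every bounded sequence, does not hold in general.

When $V(z^0)=0$, we determine neither the exact rate nor the sign of the additional eigenvalue $\mu-1=o(\delta^n)$. In particular, we do not decide whether blow-up at $\ep=0$ is possible in some smooth domain.
\end{rem}

Several ingredients come from earlier work. The finite dimensional reduction is of the type used in \cite{R2,BLR,MP}. The idea that analyticity of $\rho$ can replace nondegeneracy is due to K\"onig and Laurain \cite{KL1}, who used it for the Brezis--Nirenberg problem. The quantity $V$ is analogous to the finite part integral of Chang, Chen and Lin \cite{CCL} for the planar mean field equation. Our examples are perforated domains, and we pass to the limit in them by Tartar's method of oscillating test functions, as in \cite{CM}.

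Section \ref{S2} collects preliminary facts. In Section \ref{S3} we expand the reduced energy, with a remainder that improves near resonance. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections \ref{S4}, \ref{S5} and \ref{S6}. The domains of Theorem \ref{T4} are built in Section \ref{S7}, and part (c) is completed in Section \ref{S8}.

\medskip\noindent\textbf{Notations.}

\noindent- $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ are the Dirichlet inner product and norm. The dual norm is also written $\|\cdot\|$.

\noindent- $L=|\log\delta|$, and $C_n$ denotes a constant depending only on $n$.

\noindent- $J(u)=J_\ep(u)=\frac12\|u\|^2-\frac N{q+1}\int_\Omega u_+^{q+1}$.

\section{Preliminaries}\label{S2}

We use the following classical description of blow-up.

\begin{prop}\label{apriori}
Every blow-up sequence has a subsequence with the following properties. There are $m\ge1$ and points $\hat\xi_i$ converging to distinct points $\xi_i^0\in\Omega$. The numbers $\hat\lambda_i=u(\hat\xi_i)^{-1/a}$ tend to zero and are comparable, and
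\[
\hat\lambda_i^au(\hat\xi_i+\hat\lambda_i\,\cdot)\to U\ \text{ in }C^2_{\rm loc}(\R^n),\qquad u\le C\sum_iU_{\hat\lambda_i,\hat\xi_i},\qquad \ep=O(\hat\lambda_1^{n-2}).
\]
\end{prop}

Indeed, the Kelvin transform and moving planes bound $u$ near $\pa\Omega$ \cite{FLN,H}. In the interior, the local analysis of Schoen \cite{S} and Li \cite[Sections 2--4]{Li} shows that there are finitely many blow-up points, all isolated simple. It also gives the profile and the upper bound near each of them. The Harnack inequality yields the comparability of the scales and the upper bound elsewhere, and the Poho\v zaev identity then bounds $\ep$.

By the Perron--Frobenius theorem, $\rho(\xi)$ is simple and has a unit eigenvector $e(\xi)$ with positive entries. Since $H$ is harmonic on $\Omega\times\Omega$, both $\rho$ and $e$ are real analytic. Thus, if $\rho(\xi^0)=0$, the \L ojasiewicz inequality \cite{Lo} provides $\vartheta\in(0,1)$ with
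\begin{equation}\label{loj}
|\rho|^\vartheta\le C|\nabla\rho|\quad\text{near }\xi^0.
\end{equation}
We also note that
\[
h_i(\xi_i)=(M\La)_i,\qquad \nabla_{\xi_i}(\La^TM\La)=2\La_i\nabla h_i(\xi_i),\qquad N\int_{\R^n} U^p=\omega,\qquad N\int_{\R^n} U^{p+1}=\Sigma .
\]
Under stereographic projection, $Z_{i0}/U_i,\dots,Z_{in}/U_i$ are the coordinate functions of $S^n$. Hence $Z_{i0},\dots,Z_{in}$ are orthogonal in $D^{1,2}(\R^n)$, with squared norm $p\Sigma/(n+1)$.

\begin{lem}\label{gap}
Suppose that $\|P-\sum U_i^{p-1}\|_{L^{n/2}(\Omega)}\to0$, $\|v\|=1$, and $\langle v,U_i\rangle\to0$ for all $i$. Then $\limsup Np\int Pv^2\le1$. If in addition $\langle v,Z_{ik}\rangle\to0$ for all $i$ and $0\le k\le n$, then $\limsup Np\int Pv^2\le n/(n+4)$.
\end{lem}

\begin{proof}
Along a subsequence, $\lambda_i^av(\xi_i+\lambda_i\,\cdot)\rightharpoonup v_i$ in $D^{1,2}(\R^n)$. The centers are separated, so $\sum\|v_i\|^2\le1$ and $\int Pv^2\to\sum\int U^{p-1}v_i^2$. The first three eigenvalues of $-\Delta v=\mu NpU^{p-1}v$ are $1/p$, $1$ and $(n+4)/n$. The first two eigenspaces are spanned by $U$ and by its derivatives in the parameters \cite{BE}. Both claims follow.
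\end{proof}

The next lemma compares small eigenvalues with a relative error.

\begin{lem}\label{cong}
Consider a sequence of self-adjoint operators $\cL=I-\mathcal K$ on $H^1_0(\Omega)$ with $\mathcal K$ compact, linear maps $\zeta:\R^l\to H^1_0(\Omega)$, and closed subspaces $X$ of codimension $l$. Suppose that, uniformly for $c\in\R^l$ and $w\in X$,
\[
\|\zeta c+w\|^2=(1+o(1))(|c|^2+\|w\|^2),\qquad\langle\cL\zeta c,w\rangle=0 .
\]
Suppose also that the compression of $\cL$ to $X$ has index $j_0$ and a uniformly bounded inverse, and that the matrix $\cH$ of the form $\langle\cL\zeta c,\zeta c\rangle$ tends to zero.

Then for $1\le j\le l$ the $(j_0+j)$-th eigenvalue $\nu$ of $\cL$ equals $(1+o(1))\sigma_j(\cH)$, and the other eigenvalues stay away from zero. A normalized eigenfunction for $\nu$ equals $\zeta c+o(1)$, where $\cH c=\nu(c+o(1))$.
\end{lem}

\begin{proof}
We have $\langle\cL(\zeta c+w),\zeta c+w\rangle=c^T\cH c+\langle\cL w,w\rangle$. Replacing the squared norm by $|c|^2+\|w\|^2$ multiplies every min-max value by $1+o(1)$. This proves the statements on eigenvalues. If $\zeta c+w$ is a normalized eigenfunction for $\nu$, testing with $X$ gives $w=O(\nu)$, and testing with $\zeta c'$ gives the equation for $c$.
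\end{proof}

\section{The reduced energy}\label{S3}

Fix any configuration $z^0$ and a constant $K$, and let $0\le\ep\le K\delta^{n-2}$. Then $\theta$ is bounded and $\delta^\ep\to1$. The parameter $z=(\La,\xi)$ ranges over a small ball $\cU$ centered at $z^0$, and $\lambda_i=\delta\La_i^{1/a}$.

Choose $r_0$ so small that the balls $B(\xi_i^0,8r_0)$ are disjoint subsets of $\Omega$, and that $(2r_0)^{n-2}|h_i|\le\La_i/4$ on $B(\xi_i,2r_0)$. Let $\chi$ be a radial cut-off function, equal to $1$ on $B(0,r_0)$ and supported in $B(0,2r_0)$. Put $\chi_i=\chi(\cdot-\xi_i)$, $B_i=B(\xi_i,r_0)$, and
\[
\tilde U_i=\chi_iU_i+(1-\chi_i)\delta^a\Gamma_i,\qquad W=W_z=\sum_i\big(\tilde U_i-\lambda_i^aH(\cdot,\xi_i)\big)\in H^1_0(\Omega).
\]
Then $W=U_i-\delta^ah_i$ in $B_i$, and $W=\delta^a\phi\,(1+O(\delta^2))$ outside these balls.

To avoid losing a factor $\delta^{-1}$ with each derivative in $\xi$, we move the domain and keep the bubbles fixed. The diffeomorphism
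\[
\Phi_\xi(x)=x+\sum_i\chi\big((x-\xi_i^0)/3\big)(\xi_i-\xi_i^0)
\]
of $\Omega$ is a translation on each $B(\xi_i^0,3r_0)$. Set
\[
\widehat W_z=W_z\circ\Phi_\xi,\qquad\cF(z,v)=J\big((\widehat W_z+v)\circ\Phi_\xi^{-1}\big).
\]
After a change of variables, $\cF$ is an integral with coefficients depending smoothly on $\xi$, so it is of class $C^2$. Derivatives in $z$ of functions on $\Omega$ are always taken after composition with $\Phi_\xi$. In particular, $r=|x-\xi_i|$ is held fixed in $B_i$. With this convention, and using the Hopf lemma near $\pa\Omega$,
\begin{equation}\label{dW}
|\pa_z^j\widehat W|\le C\widehat W,\qquad\|\pa_z^j\widehat W\|\le C\qquad(j\le2).
\end{equation}

Put
\[
D=\sum_i\La_i\pa_{\La_i},\qquad\eta=\delta+\theta+|M(\xi)\La| .
\]
For $j=1,2$ we write $f=\cO_j(A)$ if
\[
|\pa_z^\alpha D^kf|\le CA\,\eta^{(j-|\alpha|)_+}\qquad\text{whenever }|\alpha|+k\le2 .
\]
The quantities $\delta$, $\theta$ and $h_i(\xi_i)$ are $\cO_1(1)$, and $\cO_1(A)\cO_1(A')=\cO_2(AA')$. A function bounded in $C^2(\cU)$ by $A\delta^j$ is $\cO_j(A)$.

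In $B_i$ write $h_i=h_i(\xi_i)+\hat h_i$. Then $\hat h_i$ and its $z$-derivatives are $O(r)$. The $z$-derivatives of a power of $U_i$ are bounded by a multiple of that power. The ratio $\delta^ah_i/U_i$ lies in $[-\frac12,\frac12]$ and has bounded $z$-derivatives. For these reasons, the pointwise bounds in the next two proofs persist under two derivatives in $z$.

\begin{lem}\label{err}
The error $\mathfrak e_z=\cF_v(z,0)$ is $\cO_1(\delta^{a+1/2}L)$ in $H^{-1}(\Omega)$.
\end{lem}

\begin{proof}
We estimate $-\Delta W-NW^q$ in $L^{2n/(n+2)}$. Outside the balls $B_i$ it is $O(\delta^{a+2})$. In $B_i$ it equals
\[
N(U_i^p-W^p)+N(W^p-W^q).
\]
The second term has norm $O(\ep L)=O(\theta\delta^{2a}L)$, and $2a\ge a+\frac12$. The first term is $\delta^aU_i^{p-1}(h_i(\xi_i)+\hat h_i)$ times a smooth function of $\delta^ah_i/U_i$. For $j=0,1$ we have $r^jU_i^{p-1}\le\lambda_i^{j+1/2}(\lambda_i^2+r^2)^{-5/4}$, and the norm of this function on $B_i$ is at most $C\delta^{j+1/2}L$.
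\end{proof}

\begin{lem}\label{energy}
There is a function $\cV\in C^2(\cU)$, homogeneous of degree $p+1$ in $\La$ and equal to $V$ at resonant configurations, such that
\[
J(W_z)=c(\delta,\ep)+\omega\delta^{2a}\Big[\tfrac12\La^TM\La-\theta\sum_i\log\La_i-\frac{N\delta^2}{(p+1)\omega}\cV(z)+\cO_2(\delta L^2)\Big].
\]
Here $c(\delta,\ep)$ does not depend on $z$, and $c(\delta,0)=m\Sigma/n$.
\end{lem}

\begin{proof}
\emph{The Dirichlet integral.} The function $-\Delta\tilde U_i$ is radial about $\xi_i$, is supported in $B(\xi_i,2r_0)$, and has integral $\omega\lambda_i^a$. On that ball $W=\tilde U_i-\delta^ah_i$. Also, $\tilde U_i-U_i$ vanishes in $B_i$ and is $O(\delta^{a+2}r^{-n})$ outside, so $\int_{\R^n}|\nabla\tilde U_i|^2=\Sigma+O(\delta^{2a+4})$. The mean value property gives
\begin{equation}\label{dir}
\|W\|^2=\sum_i\int W(-\Delta\tilde U_i)=m\Sigma-\omega\delta^{2a}\La^TM\La+O(\delta^{2a+4}).
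\end{equation}

\emph{The critical power.} Let $g(s)=s^{-2}\big((1-s)^{p+1}-1+(p+1)s\big)$, which is smooth on $(-1,1)$. By the mean value property again,
\[
\int_{B_i}W^{p+1}=\int_{B_i}U_i^{p+1}-(p+1)\delta^ah_i(\xi_i)\int_{B_i}U_i^p+\delta^{2a}\int_{B_i}U_i^{p-1}h_i^2\,g(\delta^ah_i/U_i).
\]
Here
\[
\int_{B_i}U_i^{p+1}=\frac\Sigma N-\delta^n\int_{\R^n\setminus B_i}\Gamma_i^{p+1}+O(\delta^{n+2}),\qquad N\int_{B_i}U_i^p=\omega\delta^a\La_i+O(\delta^{a+2}).
\]
Since $\int_{B_i}U_i^{p-1}\le C\delta$ and $\int_{B_i}rU_i^{p-1}\le C\delta^2L$, replacing $h_i^2$ by $\hat h_i^2$ in the last integral changes it by $\cO_2(\delta L)$. Replacing next $U_i$ by $\delta^a\Gamma_i$, that is, $\lambda_i^2+r^2$ by $r^2$, changes it by at most
\[
C\delta^2\int_{B_i}r^{-2}\min\{1,\delta^2/r^2\}\le C\delta^3 .
\]
Outside the balls, $W^{p+1}=\delta^n\phi^{p+1}+O(\delta^{n+2})$. Therefore
\begin{equation}\label{pot}
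N\int_\Omega W^{p+1}=m\Sigma-(p+1)\omega\delta^{2a}\La^TM\La+N\delta^n\cV+\cO_2(\delta^{2a+1}L),
\end{equation}
where
\[
\cV=\int_{\Omega\setminus\bigcup B_i}\phi^{p+1}+\sum_i\Big(\int_{B_i}\Gamma_i^{p-1}\hat h_i^2\,g(h_i/\Gamma_i)-\int_{\R^n\setminus B_i}\Gamma_i^{p+1}\Big).
\]
The integrand over $B_i$ and its $z$-derivatives are $O(r^{-2})$, so $\cV\in C^2$. If $M\La=0$, this integrand equals $\phi^{p+1}-\Gamma_i^{p+1}+(p+1)\Gamma_i^ph_i$, and the last term has zero spherical means. Hence the limit \eqref{V} exists and equals $\cV$.

\emph{The dependence on $\ep$.} Taylor's formula gives
\[
J_\ep(W)-J_0(W)=\frac{\ep N}{p+1}\int_\Omega W^{p+1}\Big(\log W-\frac1{p+1}\Big)+O(\ep^2L^2).
\]
We have $\int_{B_i}U_i^p\le C\delta^a$ and $\int_{B_i}rU_i^p\le C\delta^{a+1}$. So, up to $\cO_1(\delta^{2a}L)$, the integral is the sum of the same integrals for the $U_i$ over $\R^n$. By scaling, that sum is $-\frac\Sigma N\sum\log\La_i$ plus a term independent of $z$. Since $\ep$ is a constant multiple of $\theta\delta^{2a}$, the errors are $\cO_2(\delta^{2a+1}L^2)$. Together with \eqref{dir} and \eqref{pot}, this proves the lemma.
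\end{proof}

Let $\ell_{ik}=\chi_iU_i^{p-1}Z_{ik}$, evaluated at $z=z^0$, and let
\[
X=\Big\{v\in H^1_0(\Omega):\int v\,\ell_{ik}=0\ \text{ for }1\le i\le m,\ 0\le k\le n\Big\}.
\]
At $z^0$, the functions $\chi_iU_i$ lie in $X$ up to $o(1)$, and they are approximate eigenfunctions of $\cF_{vv}(z^0,0)$ with eigenvalue $1-p$. On their orthogonal complement in $X$, Lemma \ref{gap} gives $\cF_{vv}(z^0,0)\ge\frac4{n+4}-o(1)$. Moreover, $\cF_{vv}(z,v)$ is uniformly close to $\cF_{vv}(z^0,0)$ if $\cU$ and $\|v\|$ are small. Thus
\begin{equation}\label{inv}
\cF_{vv}(z,v)|_X\ \text{ has index $m$ and an inverse of norm at most }C_n .
\end{equation}
By Lemma \ref{err} and the contraction principle, there is a unique $v_z$ in a fixed small ball of $X$ with $\cF_v(z,v_z)|_X=0$. It is $C^1$ in $z$, and $\|v_z\|\le C\|\mathfrak e_z\|$. Set
\[
u_z=(\widehat W_z+v_z)\circ\Phi_\xi^{-1},\qquad E(z)=J(u_z).
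\]
For $c=(\alpha,\beta)\in\R^m\times(\R^n)^m$ we use the parameter variation
\begin{equation}\label{zc}
z'(c)=\big((\La_i\alpha_i)_i,(\lambda_i\beta_i/a)_i\big).
\end{equation}

\begin{prop}\label{red}
If $\cU$ and $\delta$ are small enough, the following hold.
\begin{itemize}
\item[(a)] $\|v_z\|+\|\pa_zv_z\|\to0$, and $E=c(\delta,\ep)+\omega\delta^{2a}F$ with $F\in C^2(\cU)$ and
\begin{equation}\label{F}
F=\tfrac12\La^TM\La-\theta\sum_i\log\La_i-\frac{N\delta^2}{(p+1)\omega}\cV+\cO_2(\delta L^2).
\end{equation}
\item[(b)] $\|J'(u_z)\|\le C(|\nabla_\La E|+\delta|\nabla_\xi E|)$. In particular, critical points of $E$ give solutions of \eqref{main}.
\item[(c)] Suppose that $\|w-W_{\hat z}\|\to0$, where $\hat z$ converges to a point of $\cU$. Then there is $z$, with $\La=\hat\La+o(1)$ and $\xi=\hat\xi+o(\delta)$, such that
\[
|J(w)-E(z)|\le C_n\|J'(w)\|^2 .
\]
If $w$ solves \eqref{main}, then $w=u_z$ and $\nabla E(z)=0$.
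\end{itemize}
\end{prop}

\begin{proof}
(a) Let $\mathcal N(t,v)=(t+v)_+^{q+1}-t^{q+1}-(q+1)t^qv$ for $t>0$. Considering $|v|\le t/2$ and $|v|>t/2$ separately, we find
\[
|t^j\pa_t^j\mathcal N|\le C(t^{q-1}v^2+|v|^{q+1})\quad(j\le2),\qquad|\pa_v\mathcal N|+|t\pa_t\pa_v\mathcal N|\le C(t^{q-1}|v|+|v|^q).
\]
By \eqref{dW}, it follows that $\cF(z,v)=J(W_z)+\mathfrak e_z[v]+Q(z,v)$, where the $z$-derivatives of $Q$ of order at most two are $O(\|v\|^2)$, and $\|\pa_zQ_v\|\le C\|v\|$.

Let $\pa_1,\pa_2$ be coordinate derivatives or $D$, and put $b_j=\|\pa_j\mathfrak e_z\|+\|\mathfrak e_z\|$. By \eqref{inv}, $\|\pa_jv_z\|\le Cb_j$. At $(z,v_z)$ we have
\[
\pa_1E=\pa_1\cF,\qquad\pa_2\pa_1E=\pa_2\pa_1\cF+\pa_1\cF_v[\pa_2v_z].
\]
Hence the difference $E_1=E-J(W_z)$ satisfies
\[
|E_1|\le C\|\mathfrak e_z\|^2,\qquad|\pa_1E_1|\le Cb_1\|\mathfrak e_z\|,\qquad|\pa_2\pa_1E_1|\le C\big(\|\pa_2\pa_1\mathfrak e_z\|\,\|\mathfrak e_z\|+b_1b_2\big).
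\]
By Lemma \ref{err}, $E_1=\cO_2(\delta^{2a+1}L^2)$. Now apply Lemma \ref{energy}.

(b) There are multipliers $\gamma_{ik}$ with $-\Delta u_z-N(u_z)_+^q=\sum\gamma_{ik}\ell_{ik}\circ\Phi_\xi^{-1}$. By \cite{BK}, $u_z\in H^2(\Omega)$. We may therefore differentiate the composition with $\Phi_\xi^{-1}$. For $z'=z'(c)=(\La',\xi')$ this gives
\[
\pa_{z'}E=\sum_{i,k}\gamma_{ik}\int\ell_{ik}\big(\pa_{z'}\widehat W_z-\xi_i'\cdot\nabla(\widehat W_z+v_z)\big).
\]
After an integration by parts, the term containing $v_z$ in each integral is $O(|c|\,\|v_z\|)$. The remaining integrals, as linear functions of $c$, form a matrix close to $\frac{\Sigma}{N(n+1)}I$. This bounds the multipliers as claimed. If they vanish, $u_z$ is positive by the maximum principle.

(c) Put $z=(\hat\La+\alpha,\hat\xi+\delta\beta)$. The map
\[
(\alpha,\beta)\mapsto\Big(\int(w\circ\Phi_\xi-\widehat W_z)\,\ell_{ik}\Big)_{i,k}
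\]
is continuous, and it converges uniformly near $0$ to a smooth map vanishing at $0$. The differential of the limit at $0$ is diagonal and invertible if $\hat z\to z^0$. Hence it is invertible in general, provided $\cU$ is small. By degree theory the maps have zeros tending to $0$.

For the corresponding $z$, the function $v=w\circ\Phi_\xi-\widehat W_z$ lies in $X$ and tends to zero. As $\cF_{vv}$ is nearly constant on the small ball, \eqref{inv} gives $\|v-v_z\|\le C_n\|J'(w)\|$. Also $|\cF(z,v)-\cF(z,v_z)|\le C_n\|v-v_z\|^2$. Finally, if $w$ is a solution, then $v=v_z$ and all multipliers in (b) vanish, so $\nabla E(z)=0$.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S4}

Take a subsequence as in Proposition \ref{apriori}, with $\theta\to\theta_0\ge0$, and apply Section \ref{S3} at its limit configuration. Let $\hat z=(((\hat\lambda_i/\delta)^a)_i,\hat\xi)$. After rescaling, dominated convergence shows that $\Delta(u-W_{\hat z})$ is $o(1)$ in $L^{2n/(n+2)}$ and $o(\delta^{-1})$ in $L^2$. By Proposition \ref{red}(c), $u=u_z$ with $z\to z^0$ and $\nabla F(z)=0$. Elliptic regularity and Green's formula also give
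\begin{equation}\label{conv}
\|u-W_z\|+\delta\|u-W_z\|_{H^2}\to0,\qquad\delta^{-a}u\to\phi_{z^0}\ \text{ in }C^1_{\rm loc}(\Omega\setminus\{\xi_1^0,\dots,\xi_m^0\}).
\end{equation}

By \eqref{F}, the equation $\nabla F(z)=0$ reads
\begin{equation}\label{crit}
(M\La)_i=\frac\theta{\La_i}+O(\delta L^2\eta),\qquad\nabla_\xi(\La^TM\La)=O(\delta L^2\eta).
\end{equation}
If $\theta_0>0$, we pass to the limit and pair the first equation with $e(\xi^0)$. This gives (I).

If $\theta_0=0$, the limit of \eqref{crit} says that $z^0$ is resonant. The first equation gives $\eta\le C(\delta+\theta)$, and hence
\begin{equation}\label{small}
|M\La|+|\nabla_\xi(\La^TM\La)|\le C(\theta+\delta^2L^2).
\end{equation}
Pairing the first equation with $e=e(\xi)$, we obtain $\theta\le C(|\rho(\xi)|+\delta^2L^2)$. The second eigenvalue of $M$ stays away from zero, so $\La=(e\cdot\La)e+O(|M\La|)$. Since $\nabla\rho=e^T(\nabla M)e$, it follows from \eqref{loj} and \eqref{small} that
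\[
|\rho(\xi)|^\vartheta\le C|\nabla\rho(\xi)|\le C(\theta+\delta^2L^2)\le C(|\rho(\xi)|+\delta^2L^2).
\]
As $\vartheta<1$ and $\rho(\xi)\to0$, we conclude that $|\rho(\xi)|\le C(\delta^2L^2)^{1/\vartheta}=o(\delta^2)$. Consequently $\theta=O(\delta^2L^2)$, and
\begin{equation}\label{key}
\eta=O(\delta),\qquad|\nabla_z(\La^TM\La)|=O(\delta^2L^2),\qquad\La^TM\La=\rho\,(e\cdot\La)^2+O(|M\La|^2)=o(\delta^2).
\end{equation}
Now we apply $D$ to \eqref{F} and use the homogeneity of $\cV$:
\begin{equation}\label{DF}
DF=\La^TM\La-m\theta-\frac N\omega\delta^2\cV+O(\delta L^2\eta^2).
\end{equation}
The left-hand side vanishes at $z$. By \eqref{key}, $m\theta/\delta^2\to-NV(z^0)/\omega$. Since $(p+1)N=2n^2$, this is \eqref{rate}, and $V(z^0)\le0$ because $\ep\ge0$. \qed

\section{Estimates for the eigenvalues and eigenfunctions}\label{S5}

We prove Theorem \ref{T2}, keeping the notation of Section \ref{S4}. Define $\mathcal K$ by $\langle\mathcal Kv,w\rangle=Nq\int u^{q-1}vw$. Its eigenvalues are the numbers $1/\mu_j$, and Lemma \ref{gap} applies to $P=u^{q-1}$. Since $\La_i(M\La)_i=\theta_0$ at $z^0$, we have there
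\[
c^T\cA_1c=\sum_{i<j}\La_i\La_jG(\xi_i,\xi_j)(c_i-c_j)^2 .
\]
As $\cA_3=\cA_1+2\theta_0I$, this proves the assertions on the sign and the kernel of $\cA_3$.

\subsection*{The first $m$ eigenvalues}
Let $\cL=I-\mathcal K/q$. In this subsection $\phi$, $h_i$, $\La$ and $M$ are evaluated at $z^0$. For $c\in\R^m$ put $\chi_c=\sum c_i\chi(\cdot-\xi_i^0)$. By \eqref{main} and \eqref{conv},
\[
\delta^{-a}\cL(\chi_cu)=\delta^{-a}(-\Delta)^{-1}(-2\nabla\chi_c\cdot\nabla u-u\Delta\chi_c)\to g_c:=\chi_c\phi-\sum_ic_i\La_iG(\cdot,\xi_i^0)
\]
in $H^1_0(\Omega)$. The function $g_c$ is smooth, and $\Delta g_c$ is supported away from the poles.

Let $X'$ be the orthogonal complement of the functions $\chi_cu$. By Lemma \ref{gap}, $\cL\ge1-1/p-o(1)$ on $X'$. So there is a unique $w_c\in X'$ with $\cL(\chi_cu-w_c)\perp X'$. Since $\mathcal Kg_c\to0$ and $\chi_cu\rightharpoonup0$, we have $\delta^{-a}w_c\to g_c$. Therefore
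\[
\delta^{-2a}\langle\cL(\chi_cu-w_c),\chi_cu-w_c\rangle\to\int(-\Delta g_c)(\chi_c\phi-g_c)=\omega\sum_ic_i\La_i\,g_c(\xi_i^0)=\omega\,c^T\cA_1c .
\]
In the last step we used $g_c(\xi_i^0)=(M\mathbf\La c)_i-c_ih_i(\xi_i^0)$. Lemma \ref{cong}, with $\zeta c=\Sigma^{-1/2}(\chi_cu-w_c)$ and $j_0=0$, yields \eqref{e1} and the form of the eigenfunctions.

\subsection*{The next $(n+1)m$ eigenvalues}
Now let $\cL=I-\mathcal K$, which represents $J''(u)$. For $z'=(\La',\xi')$ and $v'\in X$ put
\[
T(z',v')=(\pa_{z'}\widehat W_z+v')\circ\Phi_\xi^{-1}-\big(\pa_{\xi'}\Phi_\xi\circ\Phi_\xi^{-1}\big)\cdot\nabla u .
\]
If $v'$ is smooth, this is the derivative in $H^1_0(\Omega)$ at $s=0$ of the curve $(\widehat W_{z+sz'}+v_z+sv')\circ\Phi_{\xi+s\xi'}^{-1}$. Since $J'(u)=0$, the second variation of $\cF$ at $(z,v_z)$ in the direction $(z',v')$ is $\langle\cL T(z',v'),T(z',v')\rangle$. By density this holds for all $v'\in X$.

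For $z'=z'(c)$ as in \eqref{zc}, put $\zeta_0c=T(z',\pa_{z'}v_z)$, and let $X_*=T(0,X)$. Differentiating the identity $\cF_v(z,v_z)|_X=0$ gives
\[
\cL\zeta_0c\perp X_*,\qquad\langle\cL\zeta_0c,\zeta_0c\rangle=\omega\delta^{2a}F''(z)[z',z'] .
\]
By \eqref{conv} and Proposition \ref{red}(a),
\[
\zeta_0c=\sum_i\Big(\alpha_iZ_{i0}+\sum_{k=1}^n\beta_{ik}Z_{ik}\Big)+o(|c|)\quad\text{in }D^{1,2}(\R^n).
\]
In particular, these functions are asymptotically orthogonal to $X_*$. In view of \eqref{inv}, Lemma \ref{cong} applies to $\zeta=(p\Sigma/(n+1))^{-1/2}\zeta_0$ with $j_0=m$. Writing $\cH_0$ for the matrix of the form $c\mapsto F''(z)[z'(c),z'(c)]$, we obtain
\begin{equation}\label{mu}
1-\frac1{\mu_{m+j}}=(1+o(1))\,c_0\,\delta^{n-2}\sigma_j(\cH_0),\qquad1\le j\le(n+1)m,
\end{equation}
and $\liminf\mu_{(n+2)m+1}>1$.

By \eqref{F}, the $\alpha\alpha$, $\alpha\beta$ and $\beta\beta$ blocks of $\cH_0$ are $\cA_3+o(1)$, $\delta(\mathcal P+o(1))$ and $\delta^2(\mathcal Q+o(1))$, where $\beta^T\mathcal Q\beta=\frac12\La^TM''_\beta\La$ at $z^0$. In case (I) we split $c$ into $c_1=\alpha$ and $c_2=\beta$.

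In case (II) we write $\alpha=\alpha_0m^{-1/2}\mathbf 1+\alpha^\perp$ with $\alpha^\perp\perp\mathbf 1$, and we put $c_1=\alpha^\perp$, $c_2=(\beta,\alpha_0)$. The direction $\alpha=\mathbf 1$ is exactly the vector field $D$ at $z$. Since $\nabla F(z)=0$, the entries of $\cH_0$ in this direction are derivatives of $DF$. From \eqref{F} and \eqref{key},
\[
\nabla_zDF=O(\delta^2L^2),\qquad D(DF)=-\frac{2n^2}\omega V(z^0)\,\delta^2+o(\delta^2).
\]
So the $\alpha_0\alpha^\perp$ entries are $o(\delta)$, the $\alpha_0\beta$ entries are $o(\delta^2)$, and the $\alpha_0\alpha_0$ entry is $\delta^2(-\frac{2n^2}{m\omega}V(z^0)+o(1))$. Note also that $\mathbf 1^T\mathcal P=0$.

In both cases, therefore,
\[
\cH_0=\begin{pmatrix}A&\delta B\\ \delta B^T&\delta^2C\end{pmatrix},
\]
where $A,B,C$ converge, the limit of $A$ is the restriction of $\cA_3$ to its range, and $C-B^TA^{-1}B\to\cB$. The substitution $c_1\mapsto c_1-\delta A^{-1}Bc_2$ is $I+O(\delta)$, and it transforms $\cH_0$ into $A\oplus\delta^2(C-B^TA^{-1}B)$. Together with \eqref{mu}, this proves \eqref{e2} and \eqref{e3}.

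For the eigenfunctions, Lemma \ref{cong} gives $\cH_0c=\nu(c+o(1))$, where $\nu$ is asymptotic to the relevant eigenvalue of $\cH_0$. If $\nu$ has a positive limit, then $c_2\to0$ and $c_1$ tends to an eigenvector of $\lim A$. If $\nu=O(\delta^2)$, the first row gives $c_1=-\delta A^{-1}Bc_2+O(\delta^2)$. The second row then shows that $c_2$ tends to an eigenvector of $\cB$ with eigenvalue $\lim\nu/\delta^2$. \qed

\section{Existence and uniqueness of resonant solutions}\label{S6}

\begin{proof}[Proof of Theorem \ref{T3}]
Write $V=V(z^0)$ and define $\delta$ by $\ep=-\frac{2n^2}{m\Sigma}V\delta^n$. Then $m\theta=-NV\delta^2/\omega$. We use the variables
\[
z=\big(e^t(\La^0+\delta w),\ \xi^0+\delta y\big),\qquad w\perp\La^0,\quad|t|\le t_0,\quad|w|,|y|\le1,
\]
with $t_0$ small. In this region $\eta=O(\delta)$. Moreover $\pa_t=D$, and each derivative in $w$ or $y$ carries a factor $\delta$. Hence \eqref{F} gives, in $C^2$,
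\[
\delta^{-2}\Big(F+\theta\sum_i\log\La_i^0\Big)\to\frac{e^{2t}}2\,\mathfrak q(w,y)-\frac{NV}\omega\Big(\frac{e^{(p+1)t}}{p+1}-t\Big),
\]
where $\mathfrak q$ is the Hessian form of $\frac12\La^TM\La$ at $z^0$. This form is positive definite in $w$, with Schur complement $\frac12|\La^0|^2D^2\rho(\xi^0)$, so it is nondegenerate. The limit function thus has a nondegenerate critical point at the origin. For small $\ep$, $F$ has exactly one critical point in a fixed neighborhood of the origin, and that point tends to the origin. Proposition \ref{red}(b) provides $u_\ep$. Corollary \ref{C} gives its index and its nondegeneracy.

Consider any blow-up sequence with the same blow-up points. It falls under case (II), so its vector of weights is a multiple of $\La^0$. By \eqref{rate}, its limit configuration for our choice of $\delta$ is $z^0$. Thus its terms equal $u_z$ for critical points $z$ of $F$ with $t\to0$. By \eqref{key} and the nondegeneracy of $\mathfrak q$, we have $(w,y)=O(\delta L^2)$. So $z$ is eventually the critical point found above.
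\end{proof}

\section{Construction of resonant domains}\label{S7}

We first prescribe $\phi$, with poles at $0$ and $\infty$, and then take the domain to be the set where it is positive. In this section and the next, $r=|y|$ and $y^*=y/|y|^2$.

For $s^{-1}\in\mathbb N$, let $\{\mathsf p_j\}\subset S^{n-1}$ be the radial projection of $\{k\in\mathbb Z^n:|k|_\infty=s^{-1}\}$. This set contains $e_n$, is invariant under the coordinate reflections, and is $cs$-separated and $Cs$-dense. Let $w_j\asymp s^{n-1}$ be the normalized areas of its Voronoi cells, and put
\[
\psi_s(y)=\sum_jw_j|y-\mathsf p_j|^{2-n}.
\]
Then $\psi_s(0)=1$, $\nabla\psi_s(0)=0$ and $r^{2-n}\psi_s(y^*)=\psi_s(y)$. If $\mathsf p_j$ is a point of the set nearest to $y$, then
\begin{equation}\label{riem}
\psi_s-w_j|y-\mathsf p_j|^{2-n}=\min\{1,r^{2-n}\}+O(s|\log s|),\qquad\nabla\big(\psi_s-w_j|y-\mathsf p_j|^{2-n}\big)=O(|\log s|).
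\end{equation}
To see this, compare the sum with the potential $\min\{1,r^{2-n}\}$ of the normalized area measure. The boundedly many cells within distance $Cs$ of $y$ contribute $O(s)$ to both, once the $j$-th term is removed. The other cells produce an error at most $Cs\sum_{i\ne j}w_i|y-\mathsf p_i|^{1-n}\le Cs|\log s|$. The last sum also bounds the gradient.

Let $R>0$ be small, let $\kappa\in[\frac1{n+1},\frac1{n-1}]$, and put $b=\kappa R^2$. We shall fix $R$ first and then let $s\to0$. Define
\[
\phi^s(y)=r^{2-n}+1-(1-b-bR^{n-2})\psi_s(y)-b\,\psi_s(y/R)-bR^{n-2}\psi_s(Ry).
\]
This function is invariant under the Kelvin transform $f\mapsto r^{2-n}f(y^*)$. As $s\to0$, it converges almost everywhere to the Kelvin invariant function $\phi^0\ge1$ given by
\[
\phi^0=r^{2-n}+b\big(1-(R/r)^{n-2}\big)_+\qquad(r\le1).
\]
In $B(0,R)$, the function $h=r^{2-n}-\phi^s$ is harmonic and vanishes at $0$ together with its gradient. It tends to zero locally uniformly as $s\to0$.

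By \eqref{riem}, the set $\{\phi^s\le0\}$ lies in the balls of radius $Cs^{(n-1)/(n-2)}\ll s$ about the charges of $\phi^s$ on the three spheres $r=R,1,1/R$. In each such ball, the derivative of $\phi^s$ along rays from the center is at least $cs^{-(n-1)/(n-2)}-C|\log s|>0$. Hence $\{\phi^s\le0\}$ is a finite union of disjoint smooth star-shaped holes, one of which contains $e_n$ in its interior.

Let $\widetilde\Omega$ be the complement of the holes, and let $\iota(y)=e_n+2(y-e_n)/|y-e_n|^2$. Then
\[
\Omega=\iota(\widetilde\Omega\cup\{\infty\})
\]
is a smooth bounded domain. It is symmetric in every coordinate, because $\iota$ conjugates $y\mapsto y^*$ to the reflection in $\{x_n=0\}$. The Kelvin transform $f\mapsto(2/|x-e_n|^2)^af(\iota x)$ sends $\phi^s$ to $\phi_{z^0}$, where
\[
\xi^0=(-e_n,e_n),\qquad\La^0=(2^a,2^a).
\]
Since $h=O(r^2)$, the configuration $z^0$ is resonant.

From now on we write $\phi=(\phi^s)_+$. This function is subharmonic away from $0$ and is at most $r^{2-n}+1$. By Caccioppoli's inequality it is bounded in $H^1(\mathcal R)$, where $\mathcal R=\{R/2<r<2/R\}$. Thus Rellich's theorem gives, whenever $g_s\rightharpoonup g$ in $H^1(\mathcal R)$ and $\mathbf X$ is a bounded vector field,
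\begin{equation}\label{tartar}
\int_{\mathcal R}\mathbf X\cdot(\phi\nabla g_s-g_s\nabla\phi)\to\int_{\mathcal R}\mathbf X\cdot(\phi^0\nabla g-g\nabla\phi^0).
\end{equation}
All limits as $s\to0$ remain valid if $\kappa$ varies along a convergent sequence.

\begin{lem}\label{exV}
As $s\to0$, $V(z^0)$ converges uniformly in $\kappa$ to
\[
V_0(\kappa)=2|S^{n-1}|\Big(\int_R^1\big((\phi^0)^{p+1}-r^{-2n}\big)r^{n-1}\,dr-\frac1n\Big).
\]
This function is strictly increasing, and $V_0(\kappa)\to2|S^{n-1}|(\kappa-\frac1n)$ as $R\to0$.
\end{lem}

\begin{proof}
The integrand in \eqref{V} transforms as a density under M\"obius maps. At distance $t$ from a pole it is $O(t^{-n})$. The image of a ball of radius $t$ about a pole differs from a ball centered at the image pole by a subset of a shell of width $O(t^2)$. So $V$ is M\"obius invariant, and
\[
V(z^0)=2\,{\rm p.v.}\!\int_{r<1}\big(\phi^{p+1}-r^{-2n}-1\big).
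\]
Near $0$, the spherical means of $\phi^{p+1}-r^{-2n}$ are bounded by $Cr^{-4}$ times those of $h^2$. The first claim now follows by dominated convergence. As $R\to0$, the integral in $V_0$ equals
\[
(p+1)\kappa R^2\int_R^1r^{-3}\big(1-(R/r)^{n-2}\big)dr+o(1)=(p+1)\kappa\Big(\frac12-\frac1n\Big)+o(1)=\kappa+o(1).\qedhere
\]
\end{proof}

\begin{lem}\label{exH}
If $R$ is small and then $s$ is small, the matrix $D^2\rho(\xi^0)$ is invertible and has index $n$ for all $\kappa$. It is negative in the direction $(-e_n,e_n)$.
\end{lem}

\begin{proof}
Let $G_s(x,y)=|x-y|^{2-n}-H_s(x,y)$ be the Green function of $\widetilde\Omega$, extended by zero, and let $G_s^*(x,y)=|x|^{2-n}G_s(x^*,y)$. For $y_1,y_2$ near $0$, conformal covariance gives
\[
M(\iota y_1,\iota y_2^*)=\mathcal D\widetilde M\mathcal D,\qquad\widetilde M=\begin{pmatrix}H_s(y_1,y_1)&-G_s^*(y_1,y_2)\\-G_s^*(y_1,y_2)&H_s(y_2,y_2)\end{pmatrix},
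\]
with a smooth positive diagonal matrix $\mathcal D$. Comparing determinants, we see that $\rho$ is a smooth positive multiple of the least eigenvalue $\tilde\rho$ of $\widetilde M$. It suffices to study $\tilde\rho$.

For $|y|<R/4$, the function $G_s(\cdot,y)$ is bounded in $H^1(\mathcal R)$ by Caccioppoli's inequality. Since both it and $\phi$ vanish on the holes, $\dv(\phi\nabla G_s-G_s\nabla\phi)=0$ in $\mathcal R$. By \eqref{tartar}, $G_s$ converges to the Green function $G_0$ of $-\Delta+\Delta\phi^0/\phi^0$ in $\R^n$. Here the potential is the nonnegative measure carried by the three spheres, so $G_0$ is unique. The functions $H_s$ and $G_s^*$ are bounded and harmonic near $(0,0)$, and hence they converge there in $C^2$.

Write $G_0\pm G_0^*=|x-y|^{2-n}-H^\pm$. By rotation invariance,
\[
H^\pm(x,y)=c_0^\pm+(n-2)c_1^\pm\,x\cdot y+O(|x|^2|y|^2).
\]
We have $c_0^+=0$, because $(G_0+G_0^*)(\cdot,0)=\phi^0$. Then $c_0^-=2G_0^*(0,0)>0$. Consequently the limit of $\tilde\rho$ is
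\begin{equation}\label{hess}
\frac{n-2}4\big(c_1^+|y_1+y_2|^2+c_1^-|y_1-y_2|^2\big)+O(|y_1|^4+|y_2|^4).
\end{equation}

To find $c=c_1^\pm$, we separate variables. The radial factor of the mode of degree one is $g=r^{1-n}-cr$ for $r<R$. At $r=R$ its derivative jumps by $(n-2)bR^{n-3}g(R)$. So for $R<r<1$,
\[
g=r^{1-n}-cr+\frac{(n-2)\kappa}n(1-cR^n)(r-R^nr^{1-n}).
\]
At $r=1$ we have $g=0$ for the minus sign, and $(g/\phi^0)'=0$ for the plus sign. As $R\to0$, these conditions give
\[
c_1^-\to1+\frac{(n-2)\kappa}n>0,\qquad c_1^+\to-\frac1{n-1}+\frac{(n-2)\kappa}n\le-\frac2{n(n-1)} .
\]
The lemma follows from \eqref{hess}, since the direction $(-e_n,e_n)$ corresponds to $y_1=y_2\in\R e_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}(a) and (b)]
Fix $R$ so small that Lemma \ref{exH} applies and that $V_0(\frac1{n+1})<0<V_0(\frac1{n-1})$. Take $s$ small. For $\kappa=\frac1{n+1}$, Theorem \ref{T3} and \eqref{rate} give (a). For $\kappa=\frac1{n-1}$, Theorem \ref{T1} gives (b).
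\end{proof}

\section{Blow-up with vanishing renormalized volume}\label{S8}

Keep $R$ as above. Since $V(z^0)$ is continuous in $\kappa$, we can choose $\kappa=\kappa_s$ with $V(z^0)=0$. As $s\to0$, $\kappa_s$ tends to the zero of $V_0$, and $\phi^0$ now refers to that value. We first show that the next term in the energy is positive. In the following lemma, $C_n$ is the constant of Proposition \ref{red}(c).

\begin{lem}\label{test}
If $s$ is small, there are functions $w_\delta\in H^1_0(\Omega)$, even in every coordinate, such that $\|w_\delta-W_{z^0}\|\to0$ and
\[
\liminf_{\delta\to0}\ \delta^{-n-2}\Big(J_0(w_\delta)-\frac{2\Sigma}n-C_n\|J_0'(w_\delta)\|^2\Big)>0 .
\]
\end{lem}

\begin{proof}
The Kelvin transform preserves $J_0$ and the Dirichlet norm, so we may work in $\widetilde\Omega$. Put
\[
A(r)=\int_r^1(\phi^0)^{p+1}t^{n-1}dt .
\]
The condition $V_0=0$ means that $A(r)=r^{-n}/n$ for $r\le R$. Since $\phi^0\ge r^{2-n}$, it follows that
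\begin{equation}\label{A}
0\le A(r)\le r^{-n}/n\qquad(R\le r\le1).
\end{equation}
Let $\tau_0=a/r^2$. Define a radial, locally Lipschitz function $\tau$ by
\[
-r^{n-1}(\phi^0)^2\tau'=NA\quad(r<1),\qquad\tau=\tau_0\quad(r\le R),\qquad\tau(1/r)=\tau(r).
\]
The first two conditions are compatible by the formula for $A$. As $\tau'(1)=0$, Kelvin invariance gives
\begin{equation}\label{tau}
\dv\big((\phi^0)^2\nabla\tau\big)=N(\phi^0)^{p+1}\quad\text{in }\R^n\setminus\{0\}.
\end{equation}
Set
\[
f=(1+\delta^2\tau/a)^{-a},\qquad f_0=(1+\delta^2\tau_0/a)^{-a},\qquad w=\delta^a\phi f .
\]
Note that $\delta^ar^{2-n}f_0=U_{\delta,0}$. Thus $w=U_{\delta,0}-\delta^ahf_0$ for $r<R$, and $w$ differs from the sum of $U_{\delta,0}$ and its Kelvin transform by $o(1)$ in the Dirichlet norm. The transplant $w_\delta$ of $w$ to $\Omega$ is therefore even and satisfies $\|w_\delta-W_{z^0}\|\to0$.

\emph{Step 1: the energy.} As $\phi$ is harmonic in $\widetilde\Omega\setminus\{0\}$ and vanishes on the holes, an integration by parts gives
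\[
J_0(w)=2\int_{r<1}\Big(\frac{\delta^{n-2}}2\phi^2|\nabla f|^2-\frac{N\delta^n}{p+1}\phi^{p+1}f^{p+1}\Big).
\]
The same integrand with $(r^{2-n},f_0)$ in place of $(\phi,f)$ has integral $\Sigma/n$ over $\R^n$. We subtract the two expressions and expand $f=1-\delta^2\tau+\cdots$ and $f_0=1-\delta^2\tau_0+\cdots$. Near $0$, the spherical means of $\phi^2-r^{4-2n}$ and of $\phi^{p+1}-r^{-2n}$ are $O(r^4)$ and $O(1)$, while $|\nabla f_0|\le C\delta^2r^{-3}$ and $1-f_0^{p+1}\le C\delta^2r^{-2}$. Dominated convergence yields
\[
J_0(w)=\frac{2\Sigma}n-\frac{N\delta^n}{p+1}V(z^0)+2\delta^{n+2}(\mathcal W_s+o(1)),
\]
where $V(z^0)=0$ and
\[
\mathcal W_s={\rm p.v.}\!\int_{\R^n}\Big[1_{\{r<1\}}\Big(\tfrac12\phi^2|\nabla\tau|^2+N\phi^{p+1}\tau\Big)-\Big(\tfrac12r^{4-2n}|\nabla\tau_0|^2+Nr^{-2n}\tau_0\Big)\Big].
\]
As $s\to0$, the same bounds allow us to replace $\phi$ by $\phi^0$. The integrand then vanishes for $r<R$. We integrate by parts, using \eqref{tau} and the analogous equation for $(r^{2-n},\tau_0)$. The boundary terms at $r=R$ cancel, and so
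\[
\lim_{s\to0}\mathcal W_s=\frac12\int_{r>R}r^{4-2n}|\nabla\tau_0|^2-\frac12\int_{R<r<1}(\phi^0)^2|\nabla\tau|^2\ge\frac12\int_{r>1}r^{4-2n}|\nabla\tau_0|^2>0 .
\]
The first inequality follows from \eqref{A} and $\phi^0\ge r^{2-n}$.

\emph{Step 2: the error.} It remains to prove that
\begin{equation}\label{errs}
\lim_{s\to0}\ \limsup_{\delta\to0}\ \delta^{-a-2}\|J_0'(w)\|=0 .
\end{equation}
By a fixed partition of unity and Kelvin invariance, it suffices to use test functions $\varphi$ supported either in $B(0,3R/4)$ or in a fixed compact subset of $\mathcal R$.

In $B(0,3R/4)$ we have $|h|+r|\nabla h|\le o_s(1)r^2$, where $o_s(1)\to0$ as $s\to0$. Also $|\nabla^jf_0|\le C\delta^2r^{-2-j}$ for $j=1,2$. Hence
\[
|\Delta w+Nw^p|\le\delta^a|\Delta(hf_0)|+CU_{\delta,0}^p\,r^{n-2}|h|\le o_s(1)\,\delta^{a+2}r^{-2},
\]
and $r^{-2}$ belongs to $L^{2n/(n+2)}(B(0,1))$.

For $\varphi$ supported in $\mathcal R$ and vanishing on the holes, the harmonicity of $\phi$ gives
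\[
\delta^{-a-2}J_0'(w)[\varphi]=\int\delta^{-2}\nabla f\cdot(\phi\nabla\varphi-\varphi\nabla\phi)-N\int\phi^pf^p\varphi .
\]
As $\delta\to0$, this converges uniformly for $\|\varphi\|\le1$ to
\[
-\int\nabla\tau\cdot(\phi\nabla\varphi-\varphi\nabla\phi)-N\int\phi^p\varphi .
\]
Along any weakly convergent sequence $\varphi_s\rightharpoonup\varphi$ with $s\to0$, this expression tends, by \eqref{tartar}, to
\[
-\int(\phi^0)^2\nabla\tau\cdot\nabla(\varphi/\phi^0)-N\int(\phi^0)^p\varphi,
\]
which is zero by \eqref{tau}. So the convergence is uniform in $\varphi$, and \eqref{errs} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}(c)]
Fix $s$ as in Lemmas \ref{exH} and \ref{test}. The reduction of Section \ref{S3} at $z^0$ commutes with the coordinate reflections. Consider the symmetric parameters
\[
\La=e^t\La^0,\qquad\xi=(1+l)\xi^0,\qquad|t|,|l|\le t_0,
\]
with $t_0$ small. At these points $\nabla E$ is tangent to the set of symmetric parameters. So critical points in $(t,l)$ give solutions. If the function $w$ in Proposition \ref{red}(c) is even in every coordinate and $\hat z$ is symmetric, the degree argument there can be carried out in $(t,l)$, and it produces a symmetric $z$.

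Let $0\le\ep\le\delta^n$. By \eqref{F} and Lemma \ref{exH}, $E$ is strictly concave in $l$ and has an interior maximum point $l=o(1)$. Denote the maximum value by $E_\delta(t,\ep)$. Its derivative in $t$ is continuous in $(t,\ep)$. At the maximum point, $|l|\le C\delta L^2\eta$ and $\eta\le C(\delta+l^2)$. Thus $l=O(\delta^2L^2)$ and $\eta=O(\delta)$. Since $V(z^0)=0$, formula \eqref{DF} gives
\begin{equation}\label{dt}
\pa_tE_\delta(t,\ep)=\omega\delta^{2a}\big(-2\theta+o(\delta^2)\big),
\end{equation}
uniformly in $t$ and $\ep$. In particular, $\pa_tE_\delta(t,\delta^n)<0$.

We claim that for arbitrarily small $\delta$ there is $t$ with $\pa_tE_\delta(t,0)>0$. Suppose not. Then $E_\delta(\cdot,0)$ is nonincreasing for all small $\delta$. Put $g(\delta)=E_\delta(0,0)$ and $\gamma=e^{t_0/(2a)}>1$. The function $W_{z^0}$ for the scale $\gamma\delta$ coincides with $W_z$ for the scale $\delta$ and the parameters $(t,l)=(t_0/2,0)$. Hence, if $w$ is even in every coordinate and is within $o(1)$ of this function, Proposition \ref{red}(c) and monotonicity give
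\begin{equation}\label{K}
J_0(w)\le g(\delta)+C_n\|J_0'(w)\|^2 .
\end{equation}

First take for $w$ the function $u_z$ that realizes $g(\gamma\delta)$. This is allowed because $l=o(\delta)$. By Proposition \ref{red}(b) and \eqref{dt}, $\|J_0'(w)\|=o(\delta^{2a+2})$. Thus $g(\gamma\delta)\le g(\delta)+o(\delta^{n+2})$. We apply this at the scales $\gamma^{-j}\delta$, $j\ge1$, and add. Since $g$ tends to $2\Sigma/n$ at zero, we obtain
\[
g(\delta)\le\frac{2\Sigma}n+o(\delta^{n+2}).
\]
Now \eqref{K} with $w=w_{\gamma\delta}$ contradicts Lemma \ref{test}. This proves the claim.

For $\delta$ and $t$ as in the claim, the intermediate value theorem provides $\ep\in(0,\delta^n)$ with $\pa_tE_\delta(t,\ep)=0$, and hence a solution of \eqref{main}. Along a sequence $\delta\to0$ on which $t$ converges, these solutions blow up at $\xi^0$. After multiplying $\delta$ by a constant, their limit configuration is $z^0$. Finally, \eqref{rate} gives $\ep/\delta^n\to0$.
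\end{proof}

\end{document}
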